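\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Sch{{\mathcal S}}
\def\E{{\mathcal E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Global existence for NLS with potential]{An elementary proof of
global existence for the nonlinear Schr\"odinger equation with time
dependent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

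\begin{abstract}
We give a short, self-contained proof of R.~Carles' global existence
theorem for energy-subcritical Schr\"odinger equations with a time
dependent subquadratic potential. It uses neither Fujiwara's
construction of the fundamental solution nor a local Cauchy theory.
Dispersion is deduced from weighted $L^2$ estimates, and a single
approximation produces the global solution in the defocusing and
mass-subcritical cases at once.
\end{abstract}
\maketitle

\section{Introduction}

We study, in any space dimension $d\ge1$, the Cauchy problem
\begin{equation}\label{eq:NLS}
i\d_t u+\frac12\Delta u=V(t,x)u+\lambda|u|^{2\si}u\quad;\quad
u_{\mid t=0}=u_0,
\end{equation}
where $\lambda\in\R$, $\si>0$ and $(d-2)\si<2$. The initial datum lies in
\[
\Sigma=\left\{v\in H^1(\R^d)\ ;\ xv\in L^2(\R^d)\right\}.
\]
Such equations describe Bose--Einstein condensates in a varying trap, and
the envelopes of nonlinear wave packets \cite{CF}. The potential is
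taken in the following class, as in \cite{Ca}.

\begin{assumption}\label{hyp:V}
The function $V\in L^\infty_{\rm loc}(\R\times\R^d)$ is real-valued,
$V(t,\cdot)$ is $C^\infty$ for almost every $t$, and
$\d_x^\alpha V\in L^\infty(I\times\R^d)$ whenever $|\alpha|\ge2$ and $I$
is a bounded interval.
\end{assumption}

\subsection{The result}
Throughout the paper,
\[
q=2\si+2\quad;\quad p=\frac{4\si+4}{d\si},\qquad\text{so that}\quad
\frac2p=d\Big(\frac12-\frac1q\Big)<1 .
\]
Equations are understood in the sense of distributions.

\begin{theorem}[Global existence in $\Sigma$]\label{theo:main}
Let $V$ satisfy Assumption~\ref{hyp:V}, and let $\si>0$ with
$(d-2)\si<2$. Suppose that $\si<2/d$ or $\lambda\ge0$. For every
$u_0\in\Sigma$, \eqref{eq:NLS} has a solution such that
\[
u,\nabla u,xu\in C\big(\R;L^2(\R^d)\big)\cap
L^p_{\rm loc}\big(\R;L^q(\R^d)\big),
\]
and $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t$. On any interval $J\ni0$,
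it is the only solution in $C(J;\Sigma)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.7]{Ca}, together with the local existence
result to which that theorem refers. For $\si\ge2/d$, it is also assumed
in \cite{Ca} that $V$ is $C^1$ in time, with $\d_tV$ subquadratic. Carles
and Drumond Silva \cite{CDS} showed that this can be dispensed with.
\end{remark}

\subsection{Comparison with earlier proofs}
The proof in \cite{Ca} has three stages.
\begin{enumerate}
\item Dispersion for the linear equation is taken from Fujiwara's two
papers \cite{Fu79,Fu80}, where the fundamental solution is constructed
by means of oscillatory integral operators.
\item A contraction argument in Strichartz spaces, with a variable
initial time, gives local solutions and a blow-up criterion.
\item Blow-up is excluded by the $L^2$ theory of \cite{Ts} if $\si<2/d$,
and by combining an energy law with a virial identity if $\lambda\ge0$.
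\end{enumerate}
The simplest later proof that we know is that of \cite[\S2]{CDS}. It
shortens the third stage for $\lambda>0$, thanks to a pseudo-energy
inspired by \cite{AS}. It still rests on the first two stages and, like
\cite{Ca}, refers to \cite{Caz} for the justification of its formal
computation.

We keep the pseudo-energy of \cite{CDS}, and change the rest. Fujiwara's
construction is replaced by Lemma~\ref{lem:U} and
Proposition~\ref{prop:disp}, where no phase is ever estimated. The second
stage disappears: we saturate the nonlinearity, so that the approximate
solutions are global from the outset. The same saturation makes the
pseudo-energy computation rigorous, and this computation covers both
cases of the theorem. Space-time integrability, continuity in $\Sigma$
and uniqueness then all follow from one linear estimate,
Corollary~\ref{cor:key}.

Besides basic tools (Picard iteration, Gronwall's lemma, Sobolev
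embedding, the theorems of Ascoli, Rellich and Riesz--Thorin), we use
only the Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev inequalities
\begin{align}
\|v\|_{L^q(\R^d)}&\le C\|v\|_{L^2}^{1-2/p}\|\nabla v\|_{L^2}^{2/p},
\label{eq:GN}\\
\big\||t|^{-2/p}*h\big\|_{L^p(\R)}&\le C\|h\|_{L^{p'}(\R)}.
\label{eq:HLS}
\end{align}

\begin{remark}[Origin of the ingredients]
Each device used below has a history. To obtain dispersion by rescaling
and superposing wave packets is the strategy of Koch and Tataru
\cite[\S4]{KT} for pseudodifferential operators; see also \cite{Ta} for
$C^2$ potentials. Proposition~\ref{prop:disp} is an elementary instance
of it. The change of frame \eqref{eq:frame} comes from the theory of
coherent states \cite{CR,CF}. It is stated in this form in
\cite[Lemma~2.5]{JKV}, where uniform bounds in the moving frame are
deduced from Fujiwara's theorem; we argue in the opposite direction.
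Commutator estimates as in Lemma~\ref{lem:U} are classical (see e.g.
\cite{MR}). So are the duality argument of Lemma~\ref{lem:str}
\cite{GV,Ya}, its use for uniqueness \cite{Ka}, and the construction of
solutions from a truncated equation (see e.g. \cite[Chapter~3]{Caz} and
\cite{Ha}). Our contribution is to show that these devices suffice for
the whole theorem.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:lin} contains the linear theory, with complete proofs.
Theorem~\ref{theo:main} is deduced in Section~\ref{sec:global}.

\section{The linear equation}\label{sec:lin}

Fix $T>0$, and set $I=[0,T]$, $\langle x\rangle=(1+|x|^2)^{1/2}$,
$\langle v,w\rangle=\int v\overline w\,dx$, and
\[
P=i\d_t+\frac12\Delta-V.
\]
After modifying $V$ on a null set of times, Assumption~\ref{hyp:V} and
Taylor's formula give
\begin{equation}\label{eq:V}
|\d_x^\alpha V(t,x)|\le M_\alpha\langle x\rangle^{\max(2-|\alpha|,0)},
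\quad\forall\alpha\in\N^d,\ \forall(t,x)\in I\times\R^d.
\end{equation}
In this section, \emph{constants depend on $V$ only through the
$M_\alpha$}.

\subsection{The propagator}
Let $\Sigma^k$ be the Hilbert space defined by the norm
\[
\|v\|_{\Sigma^k}^2=\sum_{|\alpha|+|\beta|\le k}
\|x^\alpha\d^\beta v\|_{L^2}^2 .
\]
Thus $\Sigma^1=\Sigma$ and $\bigcap_k\Sigma^k=\Sch(\R^d)$. We call $w$
\emph{regular} if it is Lipschitz from $I$ to $\Sigma^k$ for every $k$.
Since $V$ is real, a regular function satisfies
\begin{equation}\label{eq:L2}
\frac12\frac{d}{dt}\|w\|_{L^2}^2=\IM\langle Pw,w\rangle.
\end{equation}

\begin{lemma}\label{lem:U}
For $s\in I$ and $\varphi\in\Sch(\R^d)$, the problem $Pw=0$,
$w(s)=\varphi$ has a unique regular solution $w(t)=U(t,s)\varphi$. For
all $k\in\N$ and $t\in I$,
\[
\|U(t,s)\varphi\|_{\Sigma^k}\le C_k\|\varphi\|_{\Sigma^k}.
\]
\end{lemma}

\begin{proof}
If $|\alpha|+|\beta|\le k$, the commutator
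\[
[P,x^\alpha\d^\beta]=\nabla(x^\alpha)\cdot\nabla\d^\beta
+\frac12\Delta(x^\alpha)\d^\beta
+\sum_{0\ne\gamma\le\beta}\binom\beta\gamma(\d^\gamma V)
x^\alpha\d^{\beta-\gamma}
\]
is bounded from $\Sigma^k$ to $L^2$, because
$|\d^\gamma V|\le M_\gamma\langle x\rangle$ for $\gamma\neq0$. Apply
\eqref{eq:L2} to each $x^\alpha\d^\beta w$, sum, and use Gronwall's
lemma: every regular $w$ satisfies
\begin{equation}\label{eq:apriori}
\|w\|_{L^\infty(I;\Sigma^k)}\le
C_k\left(\|w(s)\|_{\Sigma^k}+\|Pw\|_{L^\infty(I;\Sigma^k)}\right).
\end{equation}
Only existence remains to be proved. Let $V_n=\chi(x/n)V$, where
$\chi\in C_c^\infty(\R^d;\R)$ equals $1$ on the unit ball. These
potentials satisfy \eqref{eq:V} with constants independent of $n\ge1$.
On each $\Sigma^k$, multiplication by $V_n$ is bounded and
$e^{it\Delta/2}$ is a strongly continuous group. Picard iteration
therefore gives a regular solution $w_n$ to the problem with potential
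$V_n$. By \eqref{eq:apriori} for $V_n$, the sequence $(w_n)$ is bounded
in every $L^\infty(I;\Sigma^k)$. Since $V_n=V$ for $|x|\le n$,
\[
\|Pw_n\|_{\Sigma^k}=\|(V_n-V)w_n\|_{\Sigma^k}
\le\frac Cn\|w_n\|_{\Sigma^{k+3}}.
\]
By \eqref{eq:apriori} for $V$, $(w_n)$ is a Cauchy sequence in every
$C(I;\Sigma^k)$. Its limit solves $Pw=0$, and hence is regular.
\end{proof}

Uniqueness gives $U(t,r)U(r,s)=U(t,s)$. By \eqref{eq:L2} and density, the
operators $U(t,s)$ are unitary on $L^2$, uniformly bounded on $\Sigma$,
and strongly continuous in $(t,s)$ on both spaces.

\subsection{Dispersion}
Seen from a classical trajectory, the potential still satisfies
\eqref{eq:V}, with constants which do not depend on the trajectory.
Lemma~\ref{lem:U} thus keeps every wave packet close to its trajectory.
Dispersion follows because trajectories with different initial velocities
move apart.

\begin{proposition}\label{prop:disp}
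There exist $\eta,C>0$ such that for $t,s\in I$ with $0<|t-s|\le\eta$,
\[
\|U(t,s)\varphi\|_{L^\infty}\le C|t-s|^{-d/2}\|\varphi\|_{L^1},
\quad\forall\varphi\in\Sch(\R^d).
\]
\end{proposition}

\begin{proof}
Since $U(s,t)=U(t,s)^*$, we may assume $\tau=t-s>0$. Replacing $w$ by
$w(s+\tau r,\sqrt\tau x)$, $r\in[0,1]$, changes the potential to
$\tau V(s+\tau r,\sqrt\tau x)$. For $\tau\le1$, this preserves
\eqref{eq:V} and multiplies the Hessian by $\tau^2$, while the $L^1$-norm
of the datum is multiplied by $\tau^{-d/2}$. Choosing $\eta$ small, we
are reduced to proving
\[
\|U(1,0)\varphi\|_{L^\infty}\le C\|\varphi\|_{L^1}
\]
when $I=[0,1]$ and $\nabla V(t,\cdot)$ is $\frac12$-Lipschitz.
\smallbreak

\noindent\emph{One wave packet.} Let $g(x)=\pi^{-d/4}e^{-|x|^2/2}$ and
$g_{y,\xi}(x)=e^{i\xi\cdot(x-y)}g(x-y)$. Let $X=X_{y,\xi}$ solve
\[
\ddot X=-\nabla V(t,X)\quad;\quad X(0)=y,\quad\dot X(0)=\xi,
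\]
and set
\[
W(t,x)=V(t,X(t)+x)-V(t,X(t))-x\cdot\nabla V(t,X(t)).
\]
Both $W$ and $\nabla W$ vanish at $x=0$, and
$|\d_x^\alpha W|\le M_\alpha$ for $|\alpha|\ge2$. So $W$ satisfies bounds
of the form \eqref{eq:V}, uniformly in $(y,\xi)$. Let $v$ be the regular
solution to $i\d_tv+\frac12\Delta v=Wv$, $v(0)=g$. By Lemma~\ref{lem:U}
with $k=2d+1$ and Sobolev embedding,
$|v(1,x)|\le C\langle x\rangle^{-d-1}$. Define
\begin{equation}\label{eq:frame}
w(t,x)=e^{i\theta(t)+i\dot X(t)\cdot z}v(t,z),\quad z=x-X(t),
\end{equation}
where $\theta(0)=0$ and $\dot\theta=\frac12|\dot X|^2-V(t,X)$. As
$\theta$, $X$ and $\dot X$ are Lipschitz, $w$ is regular. We have
$w(0)=g_{y,\xi}$ and
\[
e^{-i\theta-i\dot X\cdot z}Pw=i\d_tv+\frac12\Delta v
-\Big(V(t,X+z)+\dot\theta-\frac12|\dot X|^2+\ddot X\cdot z\Big)v=0,
\]
since the bracket equals $W(t,z)$. Therefore
\begin{equation}\label{eq:packet}
|U(1,0)g_{y,\xi}(x)|\le C\langle x-X_{y,\xi}(1)\rangle^{-d-1},
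\quad\forall x,y,\xi\in\R^d.
\end{equation}

\noindent\emph{Two trajectories.} Let $Z=X_{y,\xi}-X_{y,\xi'}$ and
$m=\max_{[0,1]}|Z|$. Since $|\ddot Z|\le m/2$, we have
$|Z(t)-t(\xi-\xi')|\le m/4$. This gives first $m\le\frac43|\xi-\xi'|$,
and then $|Z(1)|\ge\frac23|\xi-\xi'|$. Hence the set
$\{\xi\ ;\ |x-X_{y,\xi}(1)|\le2^j\}$ has diameter at most $3\cdot2^j$,
and
\begin{equation}\label{eq:sum}
\int_{\R^d}\langle x-X_{y,\xi}(1)\rangle^{-d-1}d\xi
\le C\sum_{j\ge0}2^{-j(d+1)}2^{jd}\le C,\quad\forall x,y\in\R^d.
\end{equation}

\noindent\emph{Superposition.} Fourier inversion in $\xi$ and
$\|g\|_{L^2}=1$ yield
\[
\varphi=(2\pi)^{-d}\iint\langle\varphi,g_{y,\xi}\rangle\,
g_{y,\xi}\,d\xi\,dy.
\]
The coefficients decay rapidly in $(y,\xi)$, so the integral converges
absolutely in $L^2$, and $U(1,0)$ may be applied under the integral sign.
As $|\langle\varphi,g_{y,\xi}\rangle|\le(|\varphi|*g)(y)$,
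\eqref{eq:packet} and \eqref{eq:sum} give
\[
\|U(1,0)\varphi\|_{L^\infty}\le C\int_{\R^d}(|\varphi|*g)(y)\,dy
\le C\|\varphi\|_{L^1}.\qedhere
\]
\end{proof}

\subsection{Strichartz estimates}
Let $Y(J)=L^\infty(J;L^2)\cap L^p(J;L^q)$. Functions may take their
values in $\C^N$, with $P$ acting on each component.

\begin{lemma}\label{lem:str}
Let $J=[s,s+\ell]\subset I$ with $\ell\le\eta$. Let $w:J\to L^2$ be
weakly continuous, and suppose that $Pw=G_1+G_2$, with
$G_1\in L^1(J;L^2)$ and $G_2\in L^{p'}(J;L^{q'})$. Then $w\in C(J;L^2)$
and, with $C$ independent of $J$,
\[
\|w\|_{Y(J)}\le C\left(\|w(s)\|_{L^2}+\|G_1\|_{L^1(J;L^2)}
+\|G_2\|_{L^{p'}(J;L^{q'})}\right).
\]
If $G_2=0$, then $\|w\|_{L^2}^2$ is absolutely continuous and
\eqref{eq:L2} holds.
\end{lemma}

\begin{proof}
By the equation, $w$ is absolutely continuous with values in the dual of
$\Sigma^2$. We may thus differentiate
$r\mapsto\langle w(r),U(r,t)\varphi\rangle$ for $\varphi\in\Sch(\R^d)$,
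and we obtain Duhamel's formula
\[
w(t)=U(t,s)w(s)-i\int_s^tU(t,r)(G_1+G_2)(r)\,dr.
\]
If $G_2=0$, then $U(s,t)w(t)$ is absolutely continuous in $L^2$, with
derivative $-iU(s,t)G_1(t)$. This proves the last assertion.

Proposition~\ref{prop:disp} and interpolation give
$\|U(t,r)\|_{L^{q'}\to L^q}\le C|t-r|^{-2/p}$ for $t,r\in J$. By
\eqref{eq:HLS}, a test function $G$ satisfies
\[
\Big\|\int_J\|U(\cdot,r)G(r)\|_{L^q}\,dr\Big\|_{L^p(J)}
\le C\|G\|_{L^{p'}(J;L^{q'})},
\]
and consequently
\[
\Big\|\int_s^tU(s,r)G(r)\,dr\Big\|_{L^2}^2
=\int_s^t\!\!\int_s^t\langle U(r',r)G(r),G(r')\rangle\,dr\,dr'
\le C\|G\|_{L^{p'}(J;L^{q'})}^2.
\]
By density, these two bounds control the contribution of $G_2$ in
$L^p(J;L^q)$ and in $C(J;L^2)$. The dual of the second one is
$\|U(\cdot,s)\varphi\|_{L^p(J;L^q)}\le C\|\varphi\|_{L^2}$. It controls
the contribution of $w(s)$ and, by Minkowski's inequality, that of $G_1$.
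\end{proof}

\begin{corollary}\label{cor:key}
Let $w\in L^p(I;L^q)$ be weakly continuous from $I$ to $L^2$. Suppose
that $Pw$ is a function, and that
\[
|Pw|\le K\left(1+|a|^{2\si}\right)|w|,\quad\text{with }
\|a\|_{L^\infty(I;L^q)}\le K.
\]
Then $w\in C(I;L^2)$ and $\|w\|_{Y(I)}\le C(K)\|w(0)\|_{L^2}$.
\end{corollary}

\begin{proof}
Write $Pw=G_1+G_2$, with $G_1=Pw/(1+|a|^{2\si})$ and
$G_2=|a|^{2\si}G_1$. Since $1/q'=(2\si+1)/q$, Lemma~\ref{lem:str} and
H\"older's inequality yield continuity, and
\[
\|w\|_{Y(J)}\le C\|w(s)\|_{L^2}
+C\left(K\ell+K^{1+2\si}\ell^{1-2/p}\right)\|w\|_{Y(J)}.
\]
The last term is finite, and is absorbed for $\ell\le\ell(K)$. It remains
to divide $I$ into finitely many such intervals.
\end{proof}

\section{Global existence: proof of Theorem~\ref{theo:main}}
\label{sec:global}

It suffices to prove existence and uniqueness on $I=[0,T]$ for every
$T>0$. Negative times are reached by considering $\overline u(-t,x)$,
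which solves \eqref{eq:NLS} with potential $V(-t,x)$.

\subsection{The saturated equation}
For $\eps\ge0$ and $z\in\C$, let
\[
f_\eps(z)=\frac{\lambda|z|^{2\si}z}{1+\eps|z|^{2\si}}\quad;\quad
F_\eps(z)=2\int_0^{|z|}f_\eps(r)\,dr.
\]
Equation~\eqref{eq:NLS} reads $Pu=f_0(u)$. Both functions are $C^1$ on
$\C\simeq\R^2$, we have
$DF_\eps(z)\zeta=2\RE\big(\zeta\overline{f_\eps(z)}\big)$, and, uniformly
in $\eps$,
\begin{equation}\label{eq:f}
|Df_\eps(z)|\le\frac{C|z|^{2\si}}{1+\eps|z|^{2\si}}\quad;\quad
|f_\eps(z)|\le C|z|^{q-1}\quad;\quad|F_\eps(z)|\le C|z|^q.
\end{equation}
If $\eps\ge0$ and $u\in L^\infty(I;\Sigma)$ solves $Pu=f_\eps(u)$, then
the vector $Au=(u,\nabla u,xu)$ satisfies
\begin{equation}\label{eq:A}
PAu=\big(f_\eps(u),\ \nabla(f_\eps(u))+u\nabla V,\
xf_\eps(u)+\nabla u\big).
\end{equation}
In particular, by \eqref{eq:V} and \eqref{eq:f},
\begin{equation}\label{eq:Abound}
|PAu|\le C\left(1+|u|^{2\si}\right)|Au|,
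\quad\text{with $C$ independent of }\eps.
\end{equation}

Now let $\eps>0$. Since $Df_\eps$ is bounded and continuous,
$v\mapsto f_\eps(v)$ is globally Lipschitz on $L^2$ and continuous on
$\Sigma$, with $\|f_\eps(v)\|_\Sigma\le C_\eps\|v\|_\Sigma$. The Picard
iterates for
\begin{equation}\label{eq:sat}
u_\eps(t)=U(t,0)u_0-i\int_0^tU(t,s)f_\eps(u_\eps(s))\,ds,
\end{equation}
started from $0$, therefore converge in $C(I;L^2)$. By induction, their
$\Sigma$-norms are at most $C_1\|u_0\|_\Sigma e^{C_1C_\eps t}$, with
$C_1$ as in Lemma~\ref{lem:U}. So the limit $u_\eps$ is bounded in
$\Sigma$, and \eqref{eq:sat} shows that
\[
u_\eps\in C(I;\Sigma)\quad;\quad Pu_\eps=f_\eps(u_\eps)\quad;\quad
u_\eps(0)=u_0.
\]
By \eqref{eq:A}, $PAu_\eps\in L^\infty(I;L^2)$. Lemma~\ref{lem:str} then
shows that $Au_\eps\in L^p(I;L^q)$, and that \eqref{eq:L2} holds for each
component of $Au_\eps$.

\subsection{A uniform estimate}

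\begin{lemma}\label{lem:bound}
Suppose that $\si<2/d$ or $\lambda\ge0$. There exists $C$ such that
\[
\|u_\eps(t)\|_{L^2}=\|u_0\|_{L^2}\quad;\quad\|u_\eps(t)\|_\Sigma\le C,
\quad\forall t\in I,\ \forall\eps>0.
\]
\end{lemma}

\begin{proof}
We drop the index $\eps$. Since $f(u)\overline u$ is real, \eqref{eq:L2}
and \eqref{eq:A} give the conservation of mass, and
\begin{equation}\label{eq:quad}
\frac12\frac d{dt}\|u\|_\Sigma^2=\IM\langle\nabla(f(u)),\nabla u\rangle
+\IM\langle(\nabla V-x)u,\nabla u\rangle.
\end{equation}
By the equation, $u$ is Lipschitz with values in the dual space
$\Sigma'$. Setting $\delta=u(t+h)-u(t)$, we have
\[
\int_{\R^d}\big(F(u(t+h))-F(u(t))\big)dx
=2\RE\int_0^1\langle\delta,f(u(t)+r\delta)\rangle\,dr.
\]
Here $f(u(t)+r\delta)$ is bounded in $\Sigma$, and tends to $f(u(t))$ in
$\Sigma$ as $h\to0$. Thus $\int F(u)dx$ is Lipschitz in time, and almost
everywhere,
\begin{align*}
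\frac d{dt}\int_{\R^d}F(u)\,dx&=2\RE\langle\d_tu,f(u)\rangle
=2\IM\Big\langle-\frac12\Delta u+Vu+f(u),f(u)\Big\rangle\\
&=\IM\langle\nabla u,\nabla(f(u))\rangle.
\end{align*}
This is the opposite of the first term on the right of \eqref{eq:quad}.
The pseudo-energy $\E=\frac12\|u\|_\Sigma^2+\int F(u)dx$ therefore
satisfies, as in \cite{CDS},
\[
\frac{d\E}{dt}=\IM\langle(\nabla V-x)u,\nabla u\rangle
\le C\|u\|_\Sigma^2.
\]
If $\lambda\ge0$, then $F\ge0$. If $\si<2/d$, then \eqref{eq:GN},
\eqref{eq:f} and the conservation of mass give
$\int|F(u)|dx\le C\|\nabla u\|_{L^2}^{d\si}$, with $d\si<2$. In both
cases,
\[
\|u\|_\Sigma^2\le4\E+C.
\]
These constants do not depend on $\eps$, and $\E(0)$ is bounded by
\eqref{eq:f}. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Conclusion}

\noindent\emph{Existence.} Since $L^{q'}\subset\Sigma'$,
Lemma~\ref{lem:bound}, \eqref{eq:f} and the equation show that
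$\d_tu_\eps$ is bounded in $L^\infty(I;\Sigma')$. As
$\|v\|_{L^2}^2\le\|v\|_\Sigma\|v\|_{\Sigma'}$, the $u_\eps$ are
equicontinuous in $L^2$. The embedding $\Sigma\subset L^2$ is compact, so
along a sequence $\eps\to0$, $u_\eps$ converges to some $u$ in
$C(I;L^2)$, hence in $C(I;L^q)$ by \eqref{eq:GN}. The limit has constant
mass, and $u(0)=u_0$. It is bounded in $\Sigma$, and therefore weakly
continuous in $\Sigma$. Finally,
\[
f_\eps(u_\eps)-f_0(u)=\big(f_\eps(u_\eps)-f_\eps(u)\big)
+\big(f_\eps(u)-f_0(u)\big)\longrightarrow0\quad\text{in }L^1(I;L^{q'}),
\]
by \eqref{eq:f} and H\"older's inequality for the first term, and by
dominated convergence for the second. Thus $Pu=f_0(u)$.
\smallbreak

\noindent\emph{Integrability and continuity.} In view of
\eqref{eq:Abound} and Lemma~\ref{lem:bound}, Corollary~\ref{cor:key}
applies to $w=Au_\eps$, with $a=u_\eps$ and $K$ independent of $\eps$. So
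$Au_\eps$ is bounded in $L^p(I;L^q)$, and $Au\in L^p(I;L^q)$ by weak
compactness. The corollary now applies to $w=Au$, by \eqref{eq:Abound}
with $\eps=0$, and gives $Au\in C(I;L^2)$.
\smallbreak

\noindent\emph{Uniqueness.} If
$u,\widetilde u\in C(I;\Sigma)\subset C(I;L^q)$ both solve
\eqref{eq:NLS}, then
\[
|P(u-\widetilde u)|\le C\left(|u|+|\widetilde u|\right)^{2\si}
|u-\widetilde u|\quad;\quad(u-\widetilde u)(0)=0,
\]
and Corollary~\ref{cor:key} yields $u=\widetilde u$. This proves
Theorem~\ref{theo:main}.\qed

\end{document}
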